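\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IMG}{IMG}

\begin{document}

\title{The Isomorphisms of R\"over--Nekrashevych Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the R\"over--Nekrashevych groups of finitely generated level-transitive self-similar groups, and we describe their outer automorphism groups. Two such groups are isomorphic if and only if the defining bisets are strong shift equivalent through a chain of degree $1$ modulo $d-1$, where $d$ is the size of the alphabet. Neither contraction nor finiteness of the set of states is assumed. We deduce exactly when two expanding self-coverings of Peano continua have isomorphic groups $V_f$. Contrary to a statement in the literature, infinitely many non-conjugate maps can have the same group.
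\end{abstract}

\noindent {\bf MSC 2020}: 20F65, 20E08, 20E36, 22A22, 37B10

\section{Introduction}

This paper addresses the isomorphism problem for the groups that arise when a self-similar group is combined with a Higman--Thompson group. We begin with the background.

R\"over \cite{Ro} obtained a finitely presented simple group by adjoining the Grigorchuk group to Thompson's group $V$. Nekrashevych \cite{N1} extended the construction, attaching a group $V(G)$ to every self-similar group $G$ over a finite alphabet $X$. These groups have become a standard source of simple groups with prescribed properties, see for instance \cite{SWZ}. Two basic questions about them are when $V(G)$ and $V(H)$ are isomorphic, and what the automorphisms of $V(G)$ are.

For trivial $G$ both questions have been answered. The Higman--Thompson groups were classified by Higman and Pardo \cite{Hi,Par}, and their automorphisms were described in terms of synchronizing transducers in \cite{BCMNO}. The classification extends to full groups of shifts of finite type \cite{MM,Ma}.

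For non-trivial $G$, the closest earlier work is \cite{N3}. It treats the group $V_f=V(\IMG(f))$, where $\IMG(f)$ is the iterated monodromy group of an expanding self-covering $f$, and it states that $V_f\cong V_g$ if and only if $f$ and $g$ are topologically conjugate. That setting excludes the Grigorchuk group and all non-contracting groups. Moreover, the ``only if'' part of the statement fails on the $2$-torus, as we show in Example \ref{ex:jordan}. So the problem needs a new answer even for expanding maps. Related rigidity results, for groupoids of algebraic actions, are due to Bruce and Li \cite{BL}.

Here we solve the problem for all finitely generated level-transitive self-similar groups. The self-similar structure of $G$ is recorded by a biset $M_G$. If a biset factors as $P\otimes Q$, one may pass to $Q\otimes P$. Following Williams \cite{W}, we call the equivalence relation generated by this move \emph{strong shift equivalence}. We prove that $V(G)\cong V(H)$ if and only if $M_G$ and $M_H$ are joined by a chain of moves in which the product of the degrees of the factors $P$ is $1$ modulo $|X|-1$ (Theorem \ref{thm:main}).

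The proof also gives a description of $\Out(V(G))$ (Theorem \ref{thm:out}). Among self-replicating groups, those acting primitively on $X$ are determined by $V(G)$, together with their self-similar structure (Corollary \ref{cor:rigid}). For expanding maps the move becomes the passage from $a\circ b$ to $b\circ a$, which is familiar from Pakovich's work on rational functions \cite{Pak}. This yields the classification of the groups $V_f$ (Theorem \ref{thm:maps}).

The key step is to show that a homeomorphism inducing an isomorphism has a locally constant Radon--Nikodym derivative. Finite generation enters there much as it does in the orbit equivalence rigidity of odometers proved by Cortez and Medynets \cite{CM}. The cylinders whose images have one fixed small measure then give a biset that intertwines $M_G$ and $M_H$. We do not treat the case where neither group is level-transitive, and we do not claim that the criterion is decidable.

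The final section contains examples, among them a proof that R\"over's group has no outer automorphisms.

\section{Preliminaries}

\subsection{Self-similar groups and their full groups}

Let $X$ be a finite set with at least two elements, and let $X^\omega$ be the space of infinite words. For a finite word $u$ we put $S_u(\xi)=u\xi$. The range $uX^\omega$ of $S_u$ is a \emph{cylinder of length} $|u|$. The uniform Bernoulli measure is denoted $\mu$, whatever the alphabet. We recall that $X^\omega$ can be partitioned into $k\geq1$ cylinders if and only if $k\equiv1\pmod{|X|-1}$.

A group $G$ of homeomorphisms of $X^\omega$ is \emph{self-similar} if for all $g\in G$ and $x\in X$ there are $y\in X$ and $g'\in G$ with $gS_x=S_yg'$. Then $gS_u=S_{g(u)}\,g|_u$ for every word $u$, where $|g(u)|=|u|$ and $g|_u\in G$. We put
\[
M_G=\{S_xg \mid x\in X,\ g\in G\}.
\]
Products of sets of maps are formed by composition. Thus $M_G^j$ consists of the maps $S_ug$ with $|u|=j$. We let $M_G^0=G$ and $M_G^*=\bigcup_{j\geq0}M_G^j$.

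The group $G$ is \emph{level-transitive} if it is transitive on the words of each length. It is \emph{self-replicating} if its left action on $M_G$ is transitive. In the latter case induction shows that $G$ is transitive on every $M_G^j$, and in particular it is level-transitive. A general reference is \cite{N2}.

An \emph{elementary map} is a homeomorphism $S_vgS_u^{-1}\colon uX^\omega\to vX^\omega$ with $g\in G$. It multiplies $\mu$ by the constant $|X|^{|u|-|v|}$. Inverses and non-empty compositions of elementary maps are elementary, and the elementary maps with domain $X^\omega$ are the members of $M_G^*$. The germs of elementary maps form a groupoid $\cG$.

\begin{definition}[See \cite{N1}]
The \emph{R\"over--Nekrashevych group} $V(G)$ consists of the homeomorphisms of $X^\omega$ all of whose germs lie in $\cG$. Its commutator subgroup is denoted $V(G)'$.
\end{definition}

\begin{assumption*}
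Throughout, $G$ and $H$ are self-similar groups over alphabets $X$ and $Y$, with groupoids $\cG$ and $\cH$. We write $M=M_G$, $N=M_H$ and $d=|X|$.
\end{assumption*}

A homeomorphism $h\colon Y^\omega\to X^\omega$ with $h\cH h^{-1}=\cG$ will be called a \emph{germ isomorphism}.

We use Rubin's theorem \cite{Ru} in the following form. Call a group of homeomorphisms of a Cantor set \emph{locally dense} if, for every open $W$ and $\xi\in W$, the orbit of $\xi$ under the elements supported in $W$ is somewhere dense. Then every isomorphism between two locally dense groups is conjugation by a unique homeomorphism.

\begin{lemma}\label{lem:rubin}
Conjugation by a germ isomorphism maps $V(H)$ onto $V(G)$. Every isomorphism $V(H)\to V(G)$ or $V(H)'\to V(G)'$ is conjugation by a unique germ isomorphism.
\end{lemma}
\begin{proof}
The first claim is clear. Elementary maps $C_1\to C_2\to C_3$ between three disjoint cylinders determine a copy of the symmetric group on three letters in $V(G)$, and its $3$-cycles lie in $V(G)'$. Hence $V(G)'$ and $V(G)$ are locally dense. Every germ in $\cG$ that moves its base point is a germ of such a $3$-cycle, and every germ in $\cG$ is a product of two germs that move their base points. So $\cG$ is generated by the germs of $V(G)'$, and Rubin's theorem gives the second claim.
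\end{proof}

\subsection{Bisets}

For groups $\Gamma$ and $\Delta$, a \emph{$\Gamma$--$\Delta$-biset} will mean a non-empty set $P$ with commuting actions of $\Gamma$ on the left and $\Delta$ on the right, where the right action is free and has finitely many orbits. The number of these orbits is the \emph{degree} $\deg P$. If $\Delta$ acts on the left of a biset $Q$, then $P\otimes Q$ is the quotient of $P\times Q$ by $(p\delta,q)\sim(p,\delta q)$. It is a biset of degree $\deg P\deg Q$.

Let $L$ be a $\Gamma$--$\Gamma$-biset of degree at least $2$, and put
\[
\partial L=\varprojlim L^{\otimes j}/\Gamma .
\]
The group $\Gamma$ acts on $\partial L$, and each $l\in L$ acts by $\xi\mapsto l\otimes\xi$. A set $Z\subseteq L$ of representatives of the right orbits identifies $\partial L$ with $Z^\omega$, and $z\in Z$ acts as $S_z$. In this way $\Gamma$ acts through a self-similar group $\bar\Gamma$, and $L$ acts as $M_{\bar\Gamma}$. We call $\bar\Gamma$ \emph{the self-similar group of $L$}. The self-similar group of $M_G$ is $G$.

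We shall mostly work with bisets whose elements are maps.

\begin{definition}
Let $\Gamma$ and $\Delta$ be groups of homeomorphisms of Cantor sets $C$ and $D$. A \emph{geometric $\Gamma$--$\Delta$-biset} is a set $P$ of continuous injections $D\to C$ such that $\Gamma P\Delta=P$, the distinct ranges of members of $P$ form a clopen partition of $C$, and $\ran p'=\ran p$ implies $p'\in p\Delta$.
\end{definition}

Such a set is a biset whose degree is the number of ranges. For instance, $M^j$ is geometric.

\begin{lemma}\label{lem:geometric}
\begin{description}
\item{(i)} If $P\subseteq P'$ are geometric $\Gamma$--$\Delta$-bisets, then $P=P'$.
\item{(ii)} If $P$ is a geometric $\Gamma$--$\Delta$-biset and $Q$ is a geometric $\Delta$--$\Sigma$-biset, then $PQ$ is geometric and composition is an isomorphism $P\otimes Q\to PQ$.
\end{description}
\end{lemma}
\begin{proof}
(i) The range of $p'\in P'$ meets the range of some $p\in P$, so $p'\in p\Delta$.

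(ii) The ranges of the maps $pq$ are clopen and cover $C$. Suppose that the ranges of $pq$ and $p'q'$ meet. Then $p'=p\delta$ for some $\delta\in\Delta$, and the ranges of $q$ and $\delta q'$ meet. So $\delta q'=q\sigma$ for some $\sigma\in\Sigma$, and $p'\otimes q'=p\otimes q\sigma$. If $p'q'=pq$, then $\sigma=1$.
\end{proof}

\section{Shift equivalence}

We use two equivalence relations. The first is purely algebraic.

\begin{definition}
A \emph{strong shift equivalence} from $L_0$ to $L_k$ consists of groups $\Gamma_0,\dots,\Gamma_k$, of $\Gamma_i$--$\Gamma_i$-bisets $L_i$, and of factorizations
\[
L_{i-1}\cong P_i\otimes Q_i,\qquad L_i\cong Q_i\otimes P_i\qquad(1\leq i\leq k),
\]
where $P_i$ is a $\Gamma_{i-1}$--$\Gamma_i$-biset and $Q_i$ is a $\Gamma_i$--$\Gamma_{i-1}$-biset. Its \emph{degree} is $\prod_i\deg P_i$.
\end{definition}

\begin{definition}
A \emph{shift equivalence} from $G$ to $H$ of \emph{lag} $n\geq1$ is a pair consisting of a geometric $G$--$H$-biset $P$ and a geometric $H$--$G$-biset $Q$ such that
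\begin{equation}\label{eq:se}
MP=PN,\qquad NQ=QM,\qquad PQ=M^n,\qquad QP=N^n.
\end{equation}
Its \emph{degree} is $\deg P$.
\end{definition}

The identities (\ref{eq:se}) are equalities between sets of maps. They therefore contain a compatibility that is absent from shift equivalence of matrices.

If $(P_1,Q_1)$ and $(P_2,Q_2)$ are consecutive shift equivalences, then $(P_1P_2,Q_2Q_1)$ is a shift equivalence. The lags add and the degrees multiply. Also $(M^iP,N^jQ)$ is a shift equivalence whenever $(P,Q)$ is one.

\begin{lemma}\label{lem:ssetose}
A strong shift equivalence between bisets of degree at least $2$ induces a shift equivalence of the same degree between their self-similar groups.
\end{lemma}
\begin{proof}
It suffices to treat one step, $L_0=P\otimes Q$ and $L_1=Q\otimes P$. Choose sets $A\subseteq P$ and $B\subseteq Q$ of representatives of the right orbits. Then $\partial L_0=(AB)^\omega$ and $\partial L_1=(BA)^\omega$. An element $p=a\gamma$ of $P$, with $a\in A$ and $\gamma\in\Gamma_1$, acts by
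\[
\eta\longmapsto p\otimes\eta=a\,\gamma(\eta),
\]
and the elements of $Q$ act in the opposite direction in the same way. These maps form geometric bisets $\bar P$ and $\bar Q$, and $\deg\bar P=|A|$. Tensor products act as compositions, so $L_0$ acts as $\bar P\bar Q$ and $L_1$ acts as $\bar Q\bar P$. Thus $(\bar P,\bar Q)$ is a shift equivalence of lag $1$.
\end{proof}

\begin{lemma}\label{lem:se}
Let $(P,Q)$ be a shift equivalence from $G$ to $H$ of lag $n$. Let $p\in P$ and $U=\ran p$.
\begin{description}
\item{(i)} We have $|Y|=d$ and $\deg P\deg Q=d^n$. The set $U$ is a union of $\deg Q$ cylinders of length $n$.
\item{(ii)} The group $G$ is level-transitive if and only if $H$ is.
\item{(iii)} Conjugation by $p$ maps $\cH$ onto the restriction of $\cG$ to $U$.
\item{(iv)} If $\deg P\equiv1\pmod{d-1}$, there is a homeomorphism $t\colon U\to X^\omega$ that is elementary on each cylinder of length $n$ in $U$. The map $tp$ is a germ isomorphism.
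\end{description}
\end{lemma}
\begin{proof}
(i) Compare degrees in the last two identities of (\ref{eq:se}). The set $U$ is the union of the ranges of the maps $pq\in M^n$, $q\in Q$.

(ii) Suppose that $H$ is level-transitive. Fix $q\in Q$ and words $u,v$ of length $j$ over $X$. The maps $qS_up$ and $qS_vp$ lie in $N^{n+j}$, so $sqS_up$ and $qS_vp$ have the same range for some $s\in H$. Then $\ran sq$ meets $\ran q$, and $sq=qg$ with $g\in G$. Since $q$ is injective, $\ran gS_u$ meets $\ran S_v$, that is, $g(u)=v$. The converse is symmetric.

(iii) An elementary map over $Y$ has the form $k_1k_2^{-1}$ with $k_1,k_2\in N^*$. The ranges of the members of $Q$ cover $Y^\omega$, so $pk_1k_2^{-1}p^{-1}$ is locally of the form $(pk_1q)(pk_2q)^{-1}$. As $PN^jQ=M^{n+j}$, this gives $p\cH p^{-1}\subseteq\cG$. Similarly $q\cG q^{-1}\subseteq\cH$ for $q\in Q$. If $\gamma\in\cG$ has source and range in $U$, then
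\[
p^{-1}\gamma p=(qp)^{-1}(q\gamma q^{-1})(qp)\in\cH .
\]

(iv) By (i) we have $\deg Q\equiv1\pmod{d-1}$, so $X^\omega$ has a partition into $\deg Q$ cylinders. Match these with the cylinders of length $n$ in $U$ by prefix replacements, and apply (iii).
\end{proof}

\section{Factorization}\label{sec:factor}

We now break a shift equivalence into steps of lag one. To find the intermediate groups, we place all of them on the space $X^\omega$.

\begin{definition}
A \emph{tiling} $\cR$ is a connected groupoid of homeomorphisms between the members of a clopen partition of $X^\omega$. These members are its \emph{tiles}. We write $\cR\leq\cS$ if every tile of $\cR$ is a union of tiles of $\cS$, and every restriction of a map in $\cR$ to a tile of $\cS$ belongs to $\cS$. We put
\[
\cR^+=\{S_xrS_y^{-1}\mid x,y\in X,\ r\in\cR\}.
\]
\end{definition}

Here ``connected'' means that any tile is mapped onto any other by a member of $\cR$. The relation $\leq$ is a partial order, and it is preserved by $\cR\mapsto\cR^+$. The elementary maps between cylinders of length $j$ form a tiling $\cL_j$. We have $\cL_0=G$ and $\cL_j\leq\cL_j^+=\cL_{j+1}$.

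Suppose that $\cR\leq\cR^+$, and choose a tile $U$. Let $\cR_U$ be the set of maps in $\cR$ with domain $U$, and let $\Gamma_\cR$ be the group of those whose range is also $U$. Put
\[
L_\cR=\{S_xr\mid x\in X,\ r\in\cR_U,\ \ran S_xr\subseteq U\}.
\]
The ranges of these maps are the tiles of $\cR^+$ inside $U$, and $L_\cR$ is a geometric $\Gamma_\cR$--$\Gamma_\cR$-biset. Indeed, left invariance follows from $\cR\leq\cR^+$, and the other conditions hold because $\cR$ is a connected groupoid.

\begin{lemma}\label{lem:step}
Let $\cR\leq\cS\leq\cR^+$, with chosen tiles $U$ of $\cR$ and $W$ of $\cS$. Then $L_\cR\cong P\otimes Q$ and $L_\cS\cong Q\otimes P$, where $\deg P$ is the number of tiles of $\cS$ divided by the number of tiles of $\cR$.
\end{lemma}
\begin{proof}
Both bisets are defined, since $\cR\leq\cS\leq\cR^+\leq\cS^+$. Put
\[
P=\{s\in\cS_W\mid\ran s\subseteq U\},\qquad
Q=\{S_xr\mid x\in X,\ r\in\cR_U,\ \ran S_xr\subseteq W\}.
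\]
These are geometric bisets, because $\cR\leq\cS$ and $\cS\leq\cR^+$, respectively. Let $s\in P$ and $S_xr\in Q$. The restriction of $s$ to $\ran S_xr$ has the form $S_yr'S_x^{-1}$ with $r'\in\cR$, so $sS_xr=S_yr'r\in L_\cR$. The restriction of $r$ to $\ran s$ lies in $\cS$, so $S_xrs\in L_\cS$. Lemma \ref{lem:geometric} now gives both isomorphisms. Finally, $\deg P$ counts the tiles of $\cS$ in $U$, and this number is the same for all tiles of $\cR$.
\end{proof}

\begin{theorem}\label{thm:factor}
Suppose that $G$ is level-transitive. If $(P,Q)$ is a shift equivalence from $G$ to $H$, then there is a strong shift equivalence of degree $\deg P$ from $M$ to $N$.
\end{theorem}
\begin{proof}
For a geometric biset $E$ of maps into $X^\omega$, the maps $e'e^{-1}$ with $e,e'\in E$ form a tiling $EE^{-1}$. If $F$ is a geometric biset that can be composed with $E$, then $EE^{-1}\leq(EF)(EF)^{-1}$. Let $n$ be the lag and put $\cR=PP^{-1}$. Since $MP=\{S_xp\mid x\in X,\ p\in P\}$, we have $(MP)(MP)^{-1}=\cR^+$. The identities $GP=P$, $PQ=M^n$ and $PN=MP$ therefore give
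\[
\cL_0\leq\cR\leq\cL_n,\qquad\cR\leq\cR^+ .
\]

For $j\geq0$ we define $\cR_j$ as follows. Its tiles are the minimal non-empty sets that are unions of tiles of $\cR$ and also unions of tiles of $\cL_j$. Its maps are all homeomorphisms between these sets whose restrictions to tiles of $\cR$ lie in $\cR$ and whose restrictions to tiles of $\cL_j$ lie in $\cL_j$. This groupoid contains the restrictions of the elements of $G$, so it is connected by level-transitivity. Hence $\cR_j$ is a tiling.

By construction $\cR_j$ is the greatest lower bound of $\cR$ and $\cL_j$. The same construction applied to $\cR^+$ and $\cL_j^+$ gives $\cR_j^+$, which is thus their greatest lower bound. Since $\cR_{j+1}\leq\cR\leq\cR^+$ and $\cR_{j+1}\leq\cL_j^+$, we obtain
\begin{equation}\label{eq:chain}
\cR_j\leq\cR_{j+1}\leq\cR_j^+ .
\end{equation}
Moreover $\cR_0=\cL_0$ and $\cR_n=\cR$. Lemma \ref{lem:step} gives a strong shift equivalence from $L_{\cL_0}=M$ to $L_\cR$. Its degree is the number of tiles of $\cR$, which is $\deg P$.

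Let $U=\ran p$ be the chosen tile of $\cR$. Then $\Gamma_\cR=pHp^{-1}$. The members of $MP=PN$ with range in $U$ are those of $pN$, so $L_\cR=pNp^{-1}$. Thus conjugation by $p$ identifies $L_\cR$ with $N$.
\end{proof}

\section{Isomorphisms and automorphisms}\label{sec:iso}

In this section {\bf both $G$ and $H$ are finitely generated and $H$ is level-transitive}. We show that every germ isomorphism comes from a shift equivalence.

\begin{lemma}\label{lem:derivative}
Let $h\colon Y^\omega\to X^\omega$ be a germ isomorphism. Then $|Y|=d$, and there is $c>0$ such that on every sufficiently long cylinder $h$ multiplies $\mu$ by a constant belonging to $c\,d^{\Zb}$.
\end{lemma}
\begin{proof}
Fix a finite symmetric generating set of $H$. For each generator $s$, the map $hsh^{-1}$ is locally elementary. By compactness there is $n$ such that, for every generator $s$ and every word $w$ of length $n$, the map $hsh^{-1}$ agrees with a single elementary map on
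\[
C_w=h(wY^\omega).
\]
Each $hsh^{-1}$ permutes the sets $C_w$, and compositions of elementary maps are elementary. Hence the same statement holds, with the same $n$, for \emph{all} $s\in H$.

If $s$ fixes $w$, this elementary map sends $C_w$ onto itself, so it preserves $\mu$. The stabilizer of $w$ is transitive on the extensions of $w$ of any given length. Therefore all subcylinders of $wY^\omega$ of a given length have images of equal measure. This says that $h$ multiplies $\mu$ on $wY^\omega$ by a constant $c_w$. Any two of the sets $C_w$ are related by an elementary map, so all $c_w$ lie in one coset $c\,d^\Zb$.

For $y\in Y$, the map $S_y$ multiplies $\mu$ by $|Y|^{-1}$. Since $h$ multiplies $\mu$ by a constant near the fixed point $y^\omega$, the map $hS_yh^{-1}$ multiplies $\mu$ by $|Y|^{-1}$ near $h(y^\omega)$. It is locally elementary, so $|Y|$ is a power of $d$. The same argument for $h^{-1}S_xh$ shows that $d$ is a power of $|Y|$.
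\end{proof}

For a germ isomorphism $h$ and $\varepsilon>0$ we put
\[
P_\varepsilon(h)=\{hk\mid k\in N^*,\ \mu(\ran hk)=\varepsilon\}.
\]
We define $P_\delta(h^{-1})$ in the same way, with $M^*$ in place of $N^*$. Note that $h^{-1}$ also multiplies $\mu$ by constants on long cylinders, and these lie in $c^{-1}d^\Zb$.

\begin{proposition}\label{prop:extract}
For all sufficiently small $\varepsilon\in c\,d^\Zb$ and $\delta\in c^{-1}d^\Zb$, the pair $(P_\varepsilon(h),P_\delta(h^{-1}))$ is a shift equivalence from $G$ to $H$ of degree congruent to $1$ modulo $d-1$. Every member of $P_\varepsilon(h)$ multiplies $\mu$ by $\varepsilon$, and
\begin{equation}\label{eq:scale}
MP_\varepsilon(h)=P_{\varepsilon/d}(h)=P_\varepsilon(h)N .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Omega$ consist of a finite symmetric generating set of $G$ together with the maps $S_x$, $x\in X$. Choose $n\geq1$ so that, on every cylinder of length $n$ in $Y^\omega$, the map $h$ multiplies $\mu$ by a constant and each $h^{-1}ah$ with $a\in\Omega$ is elementary. Let $\varepsilon\in c\,d^\Zb$ be at most $\mu(h(wY^\omega))$ for all $w$ of length $n$. We write $P_\varepsilon$ for $P_\varepsilon(h)$.

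Consider the cylinders around a point of $Y^\omega$. The measures of their images decrease strictly, and from length $n$ onwards they lie in $c\,d^\Zb$ and decrease by the factor $d$ at each step. So they take the value $\varepsilon$ exactly once, at a length at least $n$. It follows that the cylinders $wY^\omega$ whose image has measure $\varepsilon$ partition $Y^\omega$. In particular, their number is $1$ modulo $d-1$. The set $P_\varepsilon$ consists of the maps $hS_ws$, with $w$ of this kind and $s\in H$, and each of these multiplies $\mu$ by $\varepsilon$.

Let $hk\in P_\varepsilon$ and $a\in\Omega$. By the choice of $n$, the map $k'=h^{-1}ahk$ lies in $N^*$, and $ahk=hk'$. Looking at the measure of the range, we get
\[
GP_\varepsilon\subseteq P_\varepsilon,\qquad S_xP_\varepsilon\subseteq P_{\varepsilon/d}.
\]
So $P_\varepsilon$ is a geometric $G$--$H$-biset and $MP_\varepsilon\subseteq P_{\varepsilon/d}$. Clearly also $P_\varepsilon N\subseteq P_{\varepsilon/d}$. Lemma \ref{lem:geometric} gives (\ref{eq:scale}). The same reasoning applies to $Q_\delta=P_\delta(h^{-1})$.

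Now let $h^{-1}m\in Q_\delta$ and $hk\in P_\varepsilon$. By (\ref{eq:scale}) we have $mhk=hk''$ for some $k''\in N^*$. Thus $(h^{-1}m)(hk)=k''$, and this map multiplies $\mu$ by $\delta\varepsilon$. Write $\delta\varepsilon=d^{-l}$, where $l\geq1$. Then $Q_\delta P_\varepsilon\subseteq N^l$, and symmetrically $P_\varepsilon Q_\delta\subseteq M^l$. Both inclusions are equalities by Lemma \ref{lem:geometric}.
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be finitely generated self-similar groups over alphabets $X$ and $Y$, and suppose that one of them is level-transitive. Put $d=|X|$. The following are equivalent.
\begin{enumerate}
\item $V(G)\cong V(H)$.
\item $V(G)'\cong V(H)'$.
\item There is a shift equivalence from $G$ to $H$ of degree congruent to $1$ modulo $d-1$.
\item There is a strong shift equivalence from $M_G$ to $M_H$ of degree congruent to $1$ modulo $d-1$.
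\end{enumerate}
If they hold, then $|Y|=d$ and both groups are level-transitive.
\end{theorem}
\begin{proof}
Condition 3 is symmetric in $G$ and $H$ by Lemma \ref{lem:se}(i). So, in proving that 1, 2 and 3 are equivalent, we may assume that $H$ is level-transitive. By Lemma \ref{lem:rubin}, each of 1 and 2 is equivalent to the existence of a germ isomorphism. That is equivalent to 3 by Proposition \ref{prop:extract} and Lemma \ref{lem:se}(iv). Condition 3 implies the last assertion by Lemma \ref{lem:se}, and then implies 4 by Theorem \ref{thm:factor}. Finally, 4 implies 3 by Lemma \ref{lem:ssetose}.
\end{proof}

Let $\mathfrak S(G)$ be the set of all $P$ that occur in a shift equivalence $(P,Q)$ from $G$ to itself of degree $1$ modulo $d-1$. It is a monoid under composition, and $M$ is a central element. We write $P\approx P'$ if $M^iP=M^jP'$ for some $i,j\geq0$. This is a congruence.

\begin{theorem}\label{thm:out}
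Let $G$ be a finitely generated level-transitive self-similar group. Then $h\mapsto P_\varepsilon(h)$ induces an isomorphism
\[
\Out(V(G))=\Out(V(G)')\big/\big(V(G)/V(G)'\big)\ \cong\ \mathfrak S(G)/{\approx}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:rubin}, both $\Aut(V(G))$ and $\Aut(V(G)')$ are the group of germ isomorphisms of $X^\omega$. This gives the first equality. By (\ref{eq:scale}), the class of $P_\varepsilon(h)$ does not depend on the choice of small $\varepsilon$.

Let $h_1m_1\in P_\varepsilon(h_1)$ and $h_2m_2\in P_\delta(h_2)$. By (\ref{eq:scale}), their composition has the form $h_1h_2m$ with $m\in M^*$, and it multiplies $\mu$ by $\varepsilon\delta$. Hence $P_\varepsilon(h_1)P_\delta(h_2)=P_{\varepsilon\delta}(h_1h_2)$ by Lemma \ref{lem:geometric}, and our map is a homomorphism.

If $h\in V(G)$, then $hm\in M^*$ whenever $\ran m$ is a long cylinder, so $P_\varepsilon(h)$ is a power of $M$ for small $\varepsilon$. Conversely, if $P_\varepsilon(h)$ is a power of $M$, then $h$ is locally of the form $m'm^{-1}$ with $m,m'\in M^*$. Thus the kernel is $V(G)$.

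Finally, let $P\in\mathfrak S(G)$ and let $h=tp$ be as in Lemma \ref{lem:se}(iv), with lag $n$. If $m\in M^j$ and $j\geq n$, then $pm=m'p'$ with $m'\in M^j$ and $p'\in P$. The range of $m'$ lies in one of the cylinders on which $t$ is elementary. So $hm=(tm')p'\in M^iP$ for some $i$. The ranges of members of $M^iP$ have measure $d^{-i}/\deg P$, so $i$ is determined by $\mu(\ran hm)$. Consequently, for small $\varepsilon$, the biset $P_\varepsilon(h)$ is contained in some $M^iP$, and hence equals it. This proves surjectivity.
\end{proof}

These results simplify for self-replicating groups.

\begin{lemma}\label{lem:transitive}
Let $G$ and $H$ be self-replicating, and let $(P,Q)$ be a shift equivalence of lag $n$. Then each of $M^nP$ and $N^nQ$ is a single left orbit.
\end{lemma}
\begin{proof}
Take $p\in P$ and $q\in Q$. Then $N^n=Hqp$, so $M^nP=PN^n=Pqp\subseteq M^np$. The set $M^np$ is one $G$-orbit. The other claim is symmetric.
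\end{proof}

So in this case we may assume that $P=Gp$. The stabilizer of $\ran p$ in $G$ then has index $\deg P$ and acts on $\ran p$ as $pHp^{-1}$. In particular, if $V(G)\cong V(H)$, then each of $G$ and $H$ is a quotient of a finite index subgroup of the other. For example, they have the same growth type.

\begin{corollary}\label{cor:rigid}
Let $G$ and $H$ be finitely generated and self-replicating. Suppose that $G$ acts primitively on $X$, as it does whenever $d$ is prime. Then $V(G)\cong V(H)$ if and only if there is a homeomorphism $z\colon Y^\omega\to X^\omega$ with
\begin{equation}\label{eq:conj}
zHz^{-1}=G,\qquad zNz^{-1}=M.
\end{equation}
Moreover $\Out(V(G))\cong\mathfrak N/G$, where $\mathfrak N$ is the group of homeomorphisms of $X^\omega$ that normalize both $G$ and $M$.
\end{corollary}
\begin{proof}
A map $z$ satisfying (\ref{eq:conj}) is a germ isomorphism, and $P_\varepsilon(z)=M^jz$ for $\varepsilon=d^{-j}$. By Theorems \ref{thm:main} and \ref{thm:out} and Lemma \ref{lem:transitive}, it suffices to show that every shift equivalence with $P=Gp$ has this form. Indeed, when $H=G$, the equality $M^iz=M^j$ holds only if $i=j$ and $z\in G$.

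Let $T_i$ be the partition into tiles of the tiling $\cR_i$ from the proof of Theorem \ref{thm:factor}. Let $j$ be maximal such that $T_j$ consists of the cylinders of length $j$. The partition $T_{j+1}$ is $G$-invariant and lies between levels $j$ and $j+1$. The stabilizer of a word of length $j$ acts on the next letter as $G$ acts on $X$. So primitivity and the maximality of $j$ give $T_{j+1}=T_j$.

Suppose that $T_i=T_j$ for some $i>j$. By (\ref{eq:chain}), the members of $T_{i+1}$ are unions of cylinders of length $j+1$. They are also unions of tiles of $\cR$, hence unions of members of $T_{j+1}=T_j$. So $T_{i+1}=T_j$. By induction, the ranges of the members of $P$ are the cylinders of length $j$.

Write $p=S_uz$, where $|u|=j$ and $z$ is a homeomorphism. Then $P=M^jz$. Its members with range $uX^\omega$ form the set $S_uzH=S_uGz$, so $zH=Gz$. The members of $PN=MP$ with range inside $uX^\omega$ form the set $S_uzN=S_uMz$, so $zN=Mz$.
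\end{proof}

\section{Expanding maps}\label{sec:maps}

In this section all spaces are compact, connected, locally connected metric spaces with base points, and all coverings are finite. Paths are multiplied from right to left.

For a covering $a\colon J'\to J$, let $B(a)$ be the set of homotopy classes of paths in $J'$ from the base point to the fibre over the base point of $J$. The group $\pi_1(J')$ acts on the right by concatenation, and $\pi_1(J)$ acts on the left by appending lifts. This is a biset of degree $\deg a$, and $B(a\circ b)\cong B(a)\otimes B(b)$.

The left action on $B(a)$ is free and transitive. So a path $\ell\in B(a)$ determines a homomorphism $F\colon\pi_1(J')\to\pi_1(J)$ by $\ell\gamma=F(\gamma)\ell$. It is the homomorphism induced by $a$ after the base point has been moved along $\ell$. We have $B(a)\cong\pi_1(J)_F$, where $\Gamma_F$ denotes a group $\Gamma$ with its left regular action and the right action through $F$.

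A self-covering $f\colon J\to J$ of degree at least $2$ is \emph{expanding} if it multiplies all sufficiently small distances by at least some constant $\lambda>1$. The self-similar group of $B(f)$ is $\IMG(f)$, and $V_f=V(\IMG(f))$, see \cite{N3}. The group $\IMG(f)$ is self-replicating, because $B(f)$ is left transitive. It is also finitely generated. Indeed, all balls of some fixed radius are evenly covered by every iterate of $f$. So the monodromy of any loop equals that of an edge loop in the nerve of a fixed finite cover by small path-connected open sets.

We need Nekrashevych's reconstruction theorem, which says that an expanding self-covering is topologically conjugate to the limit dynamical system of its iterated monodromy group, see \cite[Chapter 5]{N2} and \cite{N3}. The limit system depends only on the group and its biset. In particular, if $\IMG(f)$ and $\IMG(g)$ are related as in (\ref{eq:conj}), then $f$ and $g$ are conjugate. This theorem does not involve $V_f$, and it is not affected by Example \ref{ex:jordan}.

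\begin{theorem}\label{thm:maps}
Let $f$ and $g$ be expanding self-coverings, and let $d=\deg f$. Then $V_f\cong V_g$ if and only if there are self-coverings $f=f_0,f_1,\dots,f_n$ and coverings $a_i,b_i$ such that $f_n$ is topologically conjugate to $g$ and
\[
f_{i-1}=a_i\circ b_i,\qquad f_i=b_i\circ a_i,\qquad\prod_{i=1}^n\deg a_i\equiv1\pmod{d-1}.
\]
In particular, if $d$ is prime, then $V_f\cong V_g$ if and only if $f$ and $g$ are conjugate.
\end{theorem}
\begin{proof}
Such a chain gives a strong shift equivalence from $B(f)$ to $B(g)$. Then $V_f\cong V_g$ by Lemmas \ref{lem:ssetose} and \ref{lem:se}(iv).

Conversely, let $G=\IMG(f)$ and $H=\IMG(g)$, and suppose that $V_f\cong V_g$. By Theorem \ref{thm:main} and Lemma \ref{lem:transitive} there is a shift equivalence with $P=Gp$ and $\deg P\equiv1\pmod{d-1}$. Choose $k\in N$. Since $PN=Mp$, we have $pk=mp$ for some $m\in M$. Represent $m$ by a path in $B(f)$, and let $F$ be the corresponding endomorphism of $\pi=\pi_1(J)$.

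Let $\Pi\leq\pi$ be the stabilizer of $U=\ran p$. It has index $\deg P$, and it acts on $U$ as $pHp^{-1}$. Translates of $U$ are equal or disjoint, so $\Pi$ contains the stabilizer of every non-empty subset of $U$. The stabilizer of $m^jX^\omega$ in $\pi$ is $F^j\pi$, and that of $m^jU$ is $F^j\Pi$. Now $mU\subseteq U$, so the clopen set $U$ contains the fixed point of the contraction $m$, and $m^nX^\omega\subseteq U$ for some $n\geq1$. Consequently
\[
F\Pi\leq\Pi,\qquad F^n\pi\leq\Pi .
\]

As $m^jU=p(k^jY^\omega)$, the cosets in $\Pi/F^j\Pi$ correspond to the images under $p$ of the cylinders of length $j$. This identifies $\partial(\Pi_F)=\varprojlim\Pi/F^j\Pi$ with $U$. The element $1\in\Pi_F$ acts by $\gamma F^j\Pi\mapsto F(\gamma)F^{j+1}\Pi$, that is, as $m$. Hence $\Pi_F$ acts as $pHkp^{-1}=pNp^{-1}$. In other words, the self-similar group of $\Pi_F$ is related to $H$ as in (\ref{eq:conj}).

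Put $\Pi_i=\langle\Pi,F^i\pi\rangle$. Then $\Pi_0=\pi$, $\Pi_n=\Pi$ and $F\Pi_{i-1}\leq\Pi_i\leq\Pi_{i-1}$. Suppose inductively that $f_{i-1}$ is an expanding self-covering with $B(f_{i-1})\cong(\Pi_{i-1})_F$. As a covering it corresponds to the subgroup $F\Pi_{i-1}$. The intermediate subgroup $\Pi_i$ gives a block system for its monodromy, and hence a factorization $f_{i-1}=a_i\circ b_i$ into coverings. Here $a_i$ induces the inclusion $\Pi_i\to\Pi_{i-1}$, and $b_i$ induces $F\colon\Pi_{i-1}\to\Pi_i$.

The map $f_i=b_i\circ a_i$ therefore has biset $(\Pi_i)_F$. It satisfies $a_i\circ f_i=f_{i-1}\circ a_i$, so it is expanding for a metric that makes $a_i$ a local isometry. This completes the induction. We have $\prod_i\deg a_i=[\pi:\Pi]=\deg P$, and $f_n$ is conjugate to $g$ by the reconstruction theorem.

If $d$ is prime, then one of $a_i,b_i$ is a homeomorphism for each $i$, so all the $f_i$ are conjugate.
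\end{proof}

\section{Examples}

\begin{example}\label{ex:torus}
Let $A$ be an $r\times r$ integer matrix whose eigenvalues have modulus greater than $1$. It defines an expanding self-covering $f_A$ of $\Rb^r/\Zb^r$. The group $G=\IMG(f_A)$ is $\Zb^r$, acting freely by translations on $\varprojlim\Zb^r/A^j\Zb^r$. The biset $M$ consists of the maps $\xi\mapsto A\xi+v$ with $v\in\Zb^r$.

Let $B$ be another such matrix. We claim that $V_{f_A}\cong V_{f_B}$ if and only if there are $n\geq1$ and square integer matrices $R,T$ with
\begin{equation}\label{eq:matrices}
AR=RB,\quad RT=A^n,\quad TR=B^n,\quad|\det R|\equiv1\pmod{|\det A|-1}.
\end{equation}

Indeed, by Lemma \ref{lem:transitive} we need only consider shift equivalences with $P=Gp$ and $Q=Hq$. Since the actions are free, there are integer matrices $R,T$ with
\[
p(\eta+w)=p(\eta)+Rw,\qquad q(\xi+v)=q(\xi)+Tv
\]
for all integer vectors $v,w$. The first three identities in (\ref{eq:matrices}) follow from (\ref{eq:se}). They force $R$ and $T$ to be square, and $\deg P=|\det R|$. Conversely, (\ref{eq:matrices}) implies $BT=TA$. So $R$ and $T$ extend to injections between the completions, with open ranges. Their integer translates form a shift equivalence of degree $|\det R|$.

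For $A=2I$, the condition $PM=MP$ gives $p(0)\in2p(0)+\Zb^r$, so $p(0)\in\Zb^r$ and $P$ is determined by $R$. A power $2^j$ is congruent to $1$ modulo $2^r-1$ exactly when $r$ divides $j$. Theorem \ref{thm:out} now gives
\[
\Out(V_{f_{2I}})\cong\{R\in GL_r(\Zb[1/2])\mid\det R=\pm1\}.
\]
\end{example}

\begin{example}\label{ex:jordan}
For $k\geq1$ let
\[
A_k=\begin{pmatrix}2&k\\0&2\end{pmatrix}.
\]
The maps $f_{A_k}$ are pairwise non-conjugate. Indeed, a conjugacy would conjugate the matrices in $GL_2(\Zb)$, whereas $k$ is the greatest common divisor of the entries of $A_k-2I$. Nevertheless,
\[
V_{f_{A_k}}\cong V_{f_{A_l}}\iff l/k\in4^\Zb .
\]
To see this, note that $A_kR=RA_l$ means that $R$ is upper triangular, with diagonal entries $\alpha,\beta$ satisfying $l\alpha=k\beta$. If (\ref{eq:matrices}) holds, then $|\alpha|=2^i$ and $|\beta|=2^j$ with $2^{i+j}\equiv1\pmod3$. So $l/k=2^{j-i}$ is a power of $4$. Conversely, for $l=4k$ we may take
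\[
n=2,\qquad R=\begin{pmatrix}1&0\\0&4\end{pmatrix},\qquad T=\begin{pmatrix}4&4k\\0&1\end{pmatrix}.
\]

Since this contradicts the classification stated in \cite{N3}, we also exhibit the isomorphism directly. Let $\Lambda=\Zb[1/2]^2\rtimes\langle A_k\rangle$ act affinely on the $2$-adic plane. The group $V_{f_{A_k}}$ consists of the homeomorphisms of $\Zb_2\times\Zb_2$ that agree locally with elements of $\Lambda$. Conjugation by $R$ identifies $V_{f_{A_{4k}}}$ with the group defined in the same way on $U=\Zb_2\times4\Zb_2$. The set $U$ is a disjoint union of four integer translates of $A_kU$, while $\Zb_2\times\Zb_2$ is a disjoint union of four integer translates of $U$. Matching these pieces by elements of $\Lambda$ conjugates one group onto the other.
\end{example}

\begin{example}
Let $X=\{0,1\}$. We write $g=(u,v)$ if $gS_0=S_0u$ and $gS_1=S_1v$. The Grigorchuk group $G$ is generated by the map $a$ that changes the first letter, together with
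\[
b_1=(a,b_2),\qquad b_2=(a,b_3),\qquad b_3=(1,b_1).
\]
We use the following standard facts, see \cite[Chapter VIII]{dlH} and \cite{N2}. The group $G$ is self-replicating. The set $K=\{1,b_1,b_2,b_3\}$ is a Klein four-group, and the abelianization of $G$ is $\langle a\rangle\times K$. For each $g\in G$ we have $g|_w\in K\cup\{a\}$ for all long words $w$.

We show that R\"over's group $V(G)$ has trivial outer automorphism group. By Corollary \ref{cor:rigid}, we must prove that every $z\in\mathfrak N$ lies in $G$. Note that $z$ permutes the cylinders of each length.

The points that are fixed by an element of $G$ with non-trivial germ are exactly those ending in $1^\omega$. They form one $G$-orbit, so after multiplying $z$ by an element of $G$ we may assume that $z$ fixes $1^\omega$. Then $zS_1z^{-1}=S_1e$ for some $e\in G$ fixing $1^\omega$. If $s\in G$ fixes $1^\omega$, replacing $z$ by $sz$ replaces $e$ by $s|_1\,e\,s^{-1}$. Taking $s=e$ repeatedly, we reach $e\in K$. The map $s\mapsto s|_1\,s^{-1}$ is a bijection of $K$, so one more replacement gives $e=1$. Thus $z$ commutes with $S_1$, and
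\[
z=(gz,z)\quad\text{for some }g\in G.
\]

The elements of $G$ that commute with $S_1^3$ are those of $K$. Hence conjugation by $z$ permutes $b_1,b_2,b_3$, and this permutation commutes with the cycle $b_i\mapsto b_i|_1$. It fixes $b_3$, the only one of the three that fixes all words of length $2$. So $z$ centralizes $K$. From $zb_1=b_1z$ we see that $gz$ commutes with $a$, and therefore
\[
g^{-1}ag=zaz^{-1}=(g,g^{-1})a .
\]
Writing $g=a^\epsilon(u,v)$, we obtain $g=u^{-1}v$.

Choose a word for $g$ with the least possible number $k$ of letters $b_i$. The equation $g=u^{-1}v$ turns it into another word for $g$. In the new word each $b_i$ has become $b_{i+1}$, with indices modulo $3$, and there is one letter $a$ for each $b_1$ or $b_2$ of the old word. By minimality no two letters $b_i$ of the new word are adjacent, so $b_3$ occurs at most once in the old word. Repeating the process, we find that each $b_i$ occurs at most once. The product in $K$ of the letters $b_i$ depends only on $g$, and it is rotated by the process, so it is trivial. Hence $k=0$ or $k=3$.

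If $k=3$, the new word has the form $xayaw$ with $\{x,y,w\}=\{b_1,b_2,b_3\}$. The process turns any such word into
\[
w|_0\;y|_1\;x|_0\;x|_1\;y|_0\;w|_1 .
\]
Minimality forces $x|_0=y|_0=a$, so $w=b_3$. But the resulting word $y|_1\,a\,x|_1\,a\,b_1$ has the same form and does not end in $b_3$, a contradiction. So $k=0$, which gives $u=v=1$ and $g=1$. Then $z=(z,z)$, and $z$ is the identity.
\end{example}

\end{document}
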